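# A short proof of the Ginzburg–Landau energy asymptotics in a variable magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Attar's formula for the ground state energy of the two-dimensional Ginzburg–Landau functional in a variable applied field of order $\kappa$. The proof rests on two elementary inequalities on a square. It uses no minimizers, no Ginzburg–Landau equations and no a priori estimates, and it constructs the bulk energy function along the way. It also improves the remainder from $O(\kappa^{15/8})$ to $O(\kappa^{5/3})$, and applies to every $H^1$ field with no condition on its zeros.

## 1. The result

Let $\Omega\subset\mathbb R^2$ be a bounded, smooth, simply connected domain. Let $B_0$ be a real function on $\Omega$, and let $\kappa,H>0$. Write $\nabla_a=\nabla-ia$. The Ginzburg–Landau functional is

$$
\mathcal E(\psi,A)=\int_\Omega\Big(|\nabla_{\kappa HA}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\Big)+M(A),
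\qquad
M(A)=\kappa^2H^2\int_\Omega|\operatorname{curl}A-B_0|^2 .
$$

The ground state energy $E_{\rm g}(\kappa,H)$ is its infimum over $H^1(\Omega;\mathbb C)\times H^1_{\rm div}(\Omega)$. Here $H^1_{\rm div}(\Omega)$ consists of the divergence-free $H^1$ vector fields tangent to $\partial\Omega$. As usual, $F\in H^1_{\rm div}(\Omega)$ denotes the potential with $\operatorname{curl}F=B_0$. It is given by $F=(-\partial_2w,\partial_1w)$, where $w\in H^2\cap H^1_0(\Omega)$ solves $\Delta w=B_0$.

Let $A_0(x)=\frac12(-x_2,x_1)$ and $Q_R=(-R/2,R/2)^2$. For $b\ge0$, the bulk energy is

$$
g(b)=\lim_{R\to\infty}\frac{m_0(b,R)}{R^2},\qquad
m_0(b,R)=\inf_{v\in H^1_0(Q_R)}\int_{Q_R}\Big(b|\nabla_{A_0}v|^2-|v|^2+\frac12|v|^4\Big).
\tag{1}
$$

We assume nothing about $g$. The existence of the limit is proved below.

**Theorem 1.** *Let $B_0\in H^1(\Omega)$ and $\Lambda>0$. There is a constant $C$, depending only on $\Omega$, $\Lambda$ and $\|\nabla B_0\|_{L^2(\Omega)}$, such that for all $\kappa\ge1$ and $0<H\le\Lambda\kappa$,*

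$$
\Big|E_{\rm g}(\kappa,H)-\kappa^2\int_\Omega g\Big(\frac H\kappa|B_0(x)|\Big)\,dx\Big|\le C\kappa^{5/3}.
$$

*Moreover, every minimizer $(\psi,A)$ satisfies $M(A)\le C\kappa^{5/3}$.*

### Previous results

Sandier and Serfaty [6] introduced $g$ and proved the asymptotics for constant $B_0$. Fournais and Kachmar [3] showed that the limit (1) converges at rate $O(1/R)$.

The variable-field theorem is due to Attar [1, Theorem 1.1 and Corollary 1.2]. It assumes that $B_0\in C^\infty(\overline\Omega)$, that $|B_0|+|\nabla B_0|>0$, and that $0<\Lambda_{\min}\le H/\kappa\le\Lambda_{\max}$. The remainder is $O(\kappa^{15/8})$, or $O(\kappa^{7/4})$ if $B_0$ does not vanish. Since $5/3<7/4<15/8$, Theorem 1 contains both cases.

Later papers simplified parts of that proof and weakened its hypotheses.

- Attar [2, Section 2] compared the Dirichlet and Neumann energies of a square in a constant field, and presented an argument of Fournais for the rate in (1).
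- Helffer and Kachmar [4] avoided the $L^\infty$ gradient estimates used in [1] and obtained local asymptotics for Hölder fields.
- Kachmar and Wehbe [5] treated $H^1$ fields with $B_0\ge c>0$. They approximate $E_{\rm g}$, with error $O(\kappa^{15/8})$, by a sum of values of $g$ at cell averages of the field.

### What is new

We keep the customary division into small squares, but remove three ingredients shared by [1], [4] and [5].

1. **A priori estimates.** Those proofs bound $A-F$ in a Hölder norm, using the Ginzburg–Landau equations and elliptic regularity. We instead minimize over $\psi$ first and show that the resulting energy is Lipschitz in $\operatorname{curl}A\in L^2$. This gives one two-sided estimate, (7) below, valid for *every* $A$. The part of its error that depends on $A$ is absorbed by $M(A)$, so the upper and lower bounds follow together.
2. **A separate theory of $g$.** Those proofs import the limit (1) and its rate of convergence. Here both follow from the same two lemmas that prove the theorem.
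3. **Special treatment of the zeros of $B_0$.** Our estimates are uniform in the size and sign of the field. No region is removed, and the side of the squares is the only parameter to choose.

To my knowledge, the exponent $5/3$ and the extension to arbitrary $H^1$ fields are also new. I do not claim that $5/3$ is optimal.

The tools themselves are classical. Lemma 2 is Dirichlet–Neumann bracketing with an IMS-type cut-off; a constant-field version appears in [2]. Estimating a potential on a cell by the $L^2$ norm of its curl, in order to treat $H^1$ fields, is an idea used in [5].

Sections 2 and 3 contain the whole proof. Section 4 is a supplement that recovers the results of [1] on the order parameter.

## 2. Two inequalities

All squares are open, with sides parallel to the axes. We write $\|\cdot\|_D$ for the norm of $L^2(D)$. For a bounded open set $D$ and $a\in L^2(D;\mathbb R^2)$, put

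$$
J(u,a;D)=\int_D\Big(|\nabla_au|^2+\frac{\kappa^2}2(1-|u|^2)^2\Big),
$$

$$
N(a,D)=\inf_{u\in H^1(D)}J(u,a;D),\qquad N_0(a,D)=\inf_{u\in H^1_0(D)}J(u,a;D).
$$

Taking $u=0$ shows that

$$
0\le N(a,D)\le N_0(a,D)\le\tfrac12\kappa^2|D|. \tag{2}
$$

*In the definition of $N$ we may restrict to $|u|\le1$.* To see this, write $u=\rho v$ with $\rho=\max(1,|u|)$. Almost everywhere, either $\nabla\rho=0$ or $\nabla|v|^2=0$. Hence

$$
|\nabla_au|^2=\rho^2|\nabla_av|^2+|v|^2|\nabla\rho|^2+\rho\nabla\rho\cdot\nabla|v|^2\ge|\nabla_av|^2 .
$$

Replacing $u$ by $v$ does not increase the potential term either.

**Lemma 2 (cutting into squares).** *Let $\mathcal Q$ be a family of disjoint squares of side $\ell$ contained in $D$, and let $Z$ be the part of $D$ they do not cover. Then*

$$
\sum_{Q\in\mathcal Q}N(a,Q)\le N(a,D)\le N_0(a,D)\le\sum_{Q\in\mathcal Q}\big(N(a,Q)+10\kappa\ell\big)+\frac{\kappa^2}2|Z| .
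$$

*Proof.* The first inequality holds because the integrand of $J$ is nonnegative. The second is part of (2).

For the third, fix $Q\in\mathcal Q$ and $u\in H^1(Q)$ with $|u|\le1$. Let

$$
\theta(x)=\min\{\kappa\operatorname{dist}(x,\partial Q),\ \pi/2\}.
$$

Then $u\sin\theta\in H^1_0(Q)$, and $u\sin\theta=u$ outside a boundary layer of area at most $2\pi\ell/\kappa$. In this layer the potential term is at most $\kappa^2/2$, and the Cauchy–Schwarz inequality gives

$$
|\nabla_a(u\sin\theta)|^2=|\sin\theta\,\nabla_au+\cos\theta\;u\nabla\theta|^2\le|\nabla_au|^2+\kappa^2 .
$$

So $J(u\sin\theta,a;Q)\le J(u,a;Q)+3\pi\kappa\ell$. Choose such a function on each square and extend by zero on $Z$. The result lies in $H^1_0(D)$. Taking the infimum over each $u$ proves the claim. ∎

**Lemma 3 (changing the field).** *If $Q$ is a square of side $\ell$ and $a,a'\in H^1(Q;\mathbb R^2)$, then*

$$
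|N(a,Q)-N(a',Q)|\le\kappa\ell^2\,\|\operatorname{curl}(a-a')\|_Q .
$$

*Proof.* The number $J(u,a;Q)^{1/2}$ is the $L^2$ norm of the vector $\big(\nabla_au,\ \kappa(1-|u|^2)/\sqrt2\big)$. If $|u|\le1$, replacing $a$ by $a'$ changes this norm by at most $\|a-a'\|_Q$, by the triangle inequality. The same is therefore true of its infimum $N(a,Q)^{1/2}$. By (2), $N(a,Q)^{1/2}+N(a',Q)^{1/2}\le\sqrt2\,\kappa\ell$, so

$$
|N(a,Q)-N(a',Q)|\le\sqrt2\,\kappa\ell\,\|a-a'\|_Q. \tag{3}
$$

In particular, both sides of the claimed inequality are continuous in $a,a'\in H^1(Q)$. We may thus assume that $c=a-a'$ is smooth on $\overline Q$. After a translation, $Q=(0,\ell)^2$. Set

$$
\varphi(x)=\int_0^{x_2}c_2(0,t)\,dt+\int_0^{x_1}c_1(s,x_2)\,ds .
$$

Then

$$
c-\nabla\varphi=\Big(0,\ \int_0^{x_1}\operatorname{curl}c\,(s,x_2)\,ds\Big),
$$

and Cauchy–Schwarz gives $\|c-\nabla\varphi\|_Q^2\le\frac12\ell^2\|\operatorname{curl}c\|_Q^2$. The substitution $u\mapsto e^{-i\varphi}u$ shows that $N(a,Q)=N(a-\nabla\varphi,Q)$. Now apply (3) to $a-\nabla\varphi$ and $a'$. ∎

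## 3. Proof of Theorem 1

### Step 1. Constant fields

Let $Q$ be a square of side $\ell$, and suppose that $\operatorname{curl}a=\kappa^2b$ for a constant $b\in\mathbb R$. By Lemma 3 and translation, $N(a,Q)$ depends neither on the choice of $a$ nor on the position of $Q$. Call it $n_\ell(b)$. It is continuous in $b$ by Lemma 3, and even in $b$ by complex conjugation.

We claim that the limit (1) exists and that $f=g+\frac12$ satisfies

$$
0\le\kappa^2\ell^2f(|b|)-n_\ell(b)\le10\kappa\ell\qquad\text{for all }b\in\mathbb R,\ \ell>0. \tag{4}
$$

For $b=0$ this is clear, since $n_\ell(0)=0$ and $m_0(0,R)=-R^2/2$. By evenness, it remains to treat $b>0$. The substitution $u(x)=v(\kappa\sqrt b\,x)$ gives

$$
\frac{N_0(\kappa^2bA_0,Q_L)}{\kappa^2L^2}=\frac{m_0(b,R)}{R^2}+\frac12,\qquad R=\kappa\sqrt b\,L. \tag{5}
$$

Apply Lemma 2 to $D=Q_L$ with $\lfloor L/\ell\rfloor^2$ squares of side $\ell$, so that $|Z|\le2\ell L$. It shows that, as $L\to\infty$, every limit point of (5) lies in the interval

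$$
\Big[\frac{n_\ell(b)}{\kappa^2\ell^2},\ \frac{n_\ell(b)}{\kappa^2\ell^2}+\frac{10}{\kappa\ell}\Big].
$$

Since $\ell$ can be arbitrarily large, there is only one limit point. This proves the claim.

By (4), $f$ is the uniform limit of $n_\ell/(\kappa\ell)^2$ as $\ell\to\infty$. Hence $f$ is continuous, and $0\le f\le\frac12$ by (2).

### Step 2. One square

Let $A\in H^1(\Omega;\mathbb R^2)$ be arbitrary, and put

$$
\beta=\frac H\kappa|B_0|,\qquad h=\kappa H(\operatorname{curl}A-B_0),
$$

so that $M(A)=\|h\|_\Omega^2$. Let $Q\subset\Omega$ be a square of side $\ell$. For almost every $y\in Q$, apply Lemma 3 to $a=\kappa HA$ and $a'=\kappa HB_0(y)A_0$, and then use (4):

$$
\big|N(\kappa HA,Q)-\kappa^2\ell^2f(\beta(y))\big|\le10\kappa\ell+\kappa\ell^2\|h\|_Q+\kappa^2H\ell^2\|B_0-B_0(y)\|_Q .
$$

We average this over $y\in Q$. If $\bar B$ is the mean of $B_0$ on $Q$, Poincaré's inequality on the square, whose constant is $\ell/\pi$, gives

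$$
\frac1{\ell^2}\int_Q\|B_0-B_0(y)\|_Q^2\,dy=2\|B_0-\bar B\|_Q^2\le\ell^2\|\nabla B_0\|_Q^2 .
$$

So the average of $\|B_0-B_0(y)\|_Q$ is at most $\ell\|\nabla B_0\|_Q$, and

$$
\Big|N(\kappa HA,Q)-\kappa^2\int_Qf(\beta)\Big|\le10\kappa\ell+\kappa\ell^2\|h\|_Q+\kappa^2H\ell^3\|\nabla B_0\|_Q. \tag{6}
$$

### Step 3. Summation

Take all the squares of a grid of mesh $\ell$ that are contained in $\Omega$. There are at most $|\Omega|/\ell^2$ of them, so Cauchy–Schwarz gives $\sum_Q\|\cdot\|_Q\le\ell^{-1}|\Omega|^{1/2}\|\cdot\|_\Omega$. Up to a null set, the uncovered part $Z$ lies within distance $\sqrt2\,\ell$ of $\partial\Omega$, so $|Z|\le C\ell$.

Summing (6), and using Lemma 2 and $0\le f\le\frac12$, we obtain

$$
\Big|N(\kappa HA,\Omega)-\kappa^2\int_\Omega f(\beta)\Big|\le C\Big(\frac\kappa\ell+\kappa\ell\,\|h\|_\Omega+\kappa^2H\ell^2\|\nabla B_0\|_\Omega+\kappa^2\ell\Big).
$$

Choose $\ell=\kappa^{-2/3}$. Since $H\le\Lambda\kappa$ and $\kappa\ge1$, this becomes

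$$
\boxed{\ \Big|N(\kappa HA,\Omega)-\kappa^2\int_\Omega f(\beta)\Big|\le C\kappa^{5/3}+C\kappa^{1/3}\sqrt{M(A)}\ } \tag{7}
$$

for every $A\in H^1(\Omega;\mathbb R^2)$.

### Step 4. Conclusion

By definition,

$$
\inf_\psi\mathcal E(\psi,A)=N(\kappa HA,\Omega)-\tfrac12\kappa^2|\Omega|+M(A).
$$

Also $C\kappa^{1/3}\sqrt{M}\le\frac12M+\frac12C^2\kappa^{2/3}$. Since $g=f-\frac12$, estimate (7) yields

$$
\tfrac12M(A)-C\kappa^{5/3}\ \le\ \inf_\psi\mathcal E(\psi,A)-\kappa^2\int_\Omega g(\beta)\ \le\ \tfrac32M(A)+C\kappa^{5/3}.
$$

Take the infimum over $A\in H^1_{\rm div}(\Omega)$. Because $M\ge0$ and $M(F)=0$, we obtain the energy estimate.

If $(\psi,A)$ is a minimizer, the middle term is at most $C\kappa^{5/3}$. The left inequality then gives $M(A)\le4C\kappa^{5/3}$. This proves Theorem 1. ∎

## 4. Supplement: the order parameter

Attar [1] also determines the distribution of $|\psi|^4$, with error $O(\kappa^{-1/8})$, or $O(\kappa^{-1/4})$ if $B_0$ does not vanish. This too follows from (7).

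Call an open set $D\subset\Omega$ *regular* if

$$
|\{x\in\Omega:\operatorname{dist}(x,\partial D)\le t\}|\le C_D\,t\qquad\text{for all }t>0 .
$$

Lipschitz domains are regular. The proof in [1] also uses a boundary-layer bound of this kind. Step 3 used no other property of $\partial\Omega$, so (7) holds with any regular $D$ in place of $\Omega$, with $C$ depending also on $C_D$.

**Corollary 4.** *Assume the hypotheses of Theorem 1, and let $D\subset\Omega$ be regular. Every critical point $(\psi,A)\in H^1(\Omega;\mathbb C)\times H^1_{\rm div}(\Omega)$ of $\mathcal E$ satisfies*

$$
\int_D\Big(|\psi|^4+2g\Big(\frac H\kappa|B_0|\Big)\Big)\le C\kappa^{-1/3}. \tag{8}
$$

*For a minimizer, the absolute value of the left side is at most $C\kappa^{-1/3}$.*

*Proof.* Put $a=\kappa HA$. Criticality means that, for all $\phi\in H^1(\Omega;\mathbb C)$ and $X\in H^1_{\rm div}(\Omega)$,

$$
\operatorname{Re}\int_\Omega\nabla_a\psi\cdot\overline{\nabla_a\phi}=\kappa^2\operatorname{Re}\int_\Omega(1-|\psi|^2)\psi\bar\phi, \tag{9}
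$$

$$
\int_\Omega h\operatorname{curl}X=\int_\Omega X\cdot\operatorname{Im}(\bar\psi\,\nabla_a\psi). \tag{10}
$$

We first recall three standard consequences.

- Take $\phi=(1-1/|\psi|)_+\psi$ in (9). The left side is nonnegative, while the right side is negative unless $|\psi|\le1$ almost everywhere. Thus $|\psi|\le1$.
- Taking $\phi=\psi$ gives $\|\nabla_a\psi\|_\Omega\le C\kappa$ and $\mathcal E(\psi,A)=M(A)-\frac{\kappa^2}2\int_\Omega|\psi|^4$.
- Take $X=A-F$ in (10). We have $\|X\|_\Omega\le C\|\operatorname{curl}X\|_\Omega$, by Poincaré's inequality for the stream function of $X$, which lies in $H^1_0(\Omega)$. Hence $\sqrt{M(A)}\le C\|\nabla_a\psi\|_\Omega\le C\kappa$.

Now let $\chi(x)=\min\{1,\kappa\operatorname{dist}(x,\mathbb R^2\setminus D)\}$. Use (9) with $\phi=\chi^2\psi$, together with the identity

$$
|\nabla_a(\chi\psi)|^2=\operatorname{Re}\big(\nabla_a\psi\cdot\overline{\nabla_a(\chi^2\psi)}\big)+|\nabla\chi|^2|\psi|^2 .
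$$

This gives

$$
J(\chi\psi,a;D)=\int_D\Big(|\nabla\chi|^2|\psi|^2+\kappa^2\chi^2(1-|\psi|^2)|\psi|^2+\frac{\kappa^2}2(1-\chi^2|\psi|^2)^2\Big).
$$

Where $\chi=1$, the integrand equals $\frac{\kappa^2}2(1-|\psi|^4)$ almost everywhere. The rest of $D$ has area at most $C_D/\kappa$, and there the integrand is at most $2\kappa^2$. Using (7) on $D$ and $\sqrt{M(A)}\le C\kappa$, we get

$$
\kappa^2\int_Df(\beta)-C\kappa^{5/3}\le N(a,D)\le J(\chi\psi,a;D)\le\frac{\kappa^2}2\int_D(1-|\psi|^4)+C\kappa .
$$

This is (8).

For a minimizer, $\frac{\kappa^2}2\int_\Omega|\psi|^4=M(A)-E_{\rm g}\ge-E_{\rm g}$. Theorem 1 therefore gives

$$
\int_\Omega\big(|\psi|^4+2g(\beta)\big)\ge-C\kappa^{-1/3}.
$$

The set $\Omega\setminus\overline D$ is regular, and $\Omega\cap\partial D$ is a null set. Subtracting (8) for $\Omega\setminus\overline D$ gives the lower bound on $D$. ∎
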